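# Paying a Private Learner: Minimax Regret against Adaptive Adversaries

Claude

*Autonomous unpublished manuscript*

## Abstract

We study differentially private online learning against adversaries who adapt to the learner's actions. For prediction from experts and for linear optimization on the Euclidean ball, we determine the minimax regret up to logarithmic factors. The results cover every dimension $d$, horizon $T$ and privacy level $\varepsilon\le1$, under both pure and approximate privacy. For convex losses chosen after seeing the current action, we show that the regret $\tilde O(d^{1/4}\sqrt{T/\varepsilon})$ of DP-FTRL is optimal. Our lower bounds come from an adversary who *pays* the learner, using a zero-sum game that Zhang, Lin, Chen and Sandholm designed to learn the utilities of no-regret agents. The matching algorithm runs exponential weights with a doubled learning rate on the most recent rewards.

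## 1 Introduction

In classical online learning, it matters little whether the rewards are fixed in advance or chosen in response to the learner: the optimal regret is of order $\sqrt T$ either way. Differential privacy changes this. A private learner must perturb its actions, and an adversary who watches those actions can try to exploit the perturbation.

The cost of this exploitation has remained unknown in the two basic problems of the area. For convex losses in $d$ dimensions, work starting with Jain et al. (2012) and Smith & Thakurta (2013) led to DP-FTRL (Kairouz et al., 2021), whose regret is $\tilde O(d^{1/4}\sqrt{T/\varepsilon})$. To our knowledge, the best lower bound is still the one of order $\sqrt T+\sqrt d/\varepsilon$ inherited from offline learning. For $d$ experts, Asi et al. (2023) raised the question of the optimal rate against adaptive adversaries. It has been answered only when there are more experts than rounds. We therefore ask:

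> *What is the optimal regret of a private learner whose adversary adapts to its actions?*

We answer this question for both problems, each in the adversary model in which it was studied, and also for linear losses on the ball.

### 1.1 Overview of our results

An *adaptive* adversary sees the learner's past actions, as in Asi et al. (2023). A *fully adaptive* adversary also sees the current action, as in Kairouz et al. (2021). Let
$$\sigma=\sqrt d/\varepsilon\ \text{ under approximate privacy},\qquad \sigma=d/\varepsilon\ \text{ under pure privacy}.$$

**Theorem 1.1** (Informal version of Theorems 4.4(a) and 5.5). *For convex losses and a fully adaptive adversary, the minimax private regret is $\tilde\Theta(\min\{T,\sqrt{\sigma T}\})$. In particular, DP-FTRL is optimal.*

**Theorem 1.2** (Informal version of Theorems 4.4(b,c) and 5.5). *Against an adaptive adversary, the minimax private regret is*

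- *$\tilde\Theta\big(\sqrt T+\min\{T,\ \sqrt{\sigma T},\ \sigma T^{1/4}\}\big)$ for linear losses on the ball, and*
- *$\tilde\Theta\big(\sqrt T+\min\{T,\ \sqrt{\sigma T},\ \sigma (T/d)^{1/4}\}\big)$ for $2\le d\le T$ experts. For $d>T$, the rate is that of $d=T$.*

Theorem 1.2 improves both the known lower bounds and the known upper bounds, already for two experts. When $\varepsilon=T^{-1/2}$, the regret is $\tilde\Theta(T^{3/4})$, although it is $\tilde O(\sqrt T)$ for rewards fixed in advance. When $\varepsilon=T^{-1/4}$, we obtain $\tilde O(\sqrt T)$, where the DP-FTRL analysis gives $\tilde O(T^{5/8})$. The theorem also shows that DP-FTRL remains optimal against merely adaptive adversaries whenever $d\ge\varepsilon^2T$. Our lower bounds lose no logarithmic factors.

The idea behind the lower bounds is due to Zhang et al. (2025). Their principal adds a payment vector to an agent's unknown utility vector and updates it by gradient descent, so as to minimize the agent's reward. The gradient is the agent's observed action, so the principal never needs to know the utility. If the agent has low regret, the negated average payment nevertheless estimates that utility.

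We use this argument in reverse. Since the payments are computed from the learner's actions, they are as private as the learner is. Over a short block of rounds, they therefore *cannot* cancel a hidden mean reward. They do still prevent the learner from profiting from it. We chain many blocks so that the uncancelled rewards add up for a single comparator.

For the upper bound, our learner refreshes its noisy estimate of the past once per block. Within a block, it responds to new rewards at twice its usual learning rate. The extra gain cancels the first-order effect of the noise, even if the adversary knows that noise exactly.

### 1.2 Related research

*Private learning against oblivious adversaries*, who fix the rewards in advance, allows smaller regret. Agarwal & Singh (2017) obtain $\tilde O(\sqrt T+\sigma)$ for linear losses. This bound is sometimes listed for adaptive adversaries too (e.g., Asi et al., 2023, Table 1). Theorem 1.2 shows that no algorithm attains it there in general. Algorithms that switch rarely give further oblivious guarantees (Asi et al., 2023; 2024; Agarwal et al., 2023).

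The closest work is on *lower bounds against adaptive adversaries*. For $d\ge2T$ experts, Asi et al. (2023) prove $\tilde\Omega(\min\{T,\varepsilon^{-2}\})$ under approximate privacy, and $\Omega(T)$ under pure privacy with $\varepsilon\le 1/10$. Li & Ye (2026) improve the former to $\tilde\Omega(\min\{T,\sqrt T/\varepsilon\})$, matching Jain & Thakurta (2014). That part of Theorem 1.2 is thus known. The adversary of Asi et al. disables each expert once it has been played, which is a precursor of our payments. It runs out of experts after $O(d)$ rounds, so for smaller $d$ it gives nothing beyond $\sigma$. Accumulating regret over blocks is familiar from learning with few switches (Chen et al., 2020).

We also borrow several *tools from differential privacy*. Our estimation lemma combines standard fingerprinting (Bun et al., 2014; 2017) and group-privacy arguments (Hardt & Talwar, 2010). Our algorithms use tree aggregation (Dwork et al., 2010; Chan et al., 2011), the norm-based noise of Hardt & Talwar (2010), regularized exponential sampling (McSherry & Talwar, 2007; Gopi et al., 2022), and concentrated privacy (Bun & Steinke, 2016). Mixing in a rarely used fallback is a known route to pure privacy (e.g., Lin et al., 2025), and we prove the interactive version that we need. Counting recent rewards twice is reminiscent of optimistic learning (Rakhlin & Sridharan, 2013).

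## 2 Preliminaries

**Notations.** We write $f\lesssim g$ if $f\le Cg$ for an absolute constant $C$. The symbols $\tilde O,\tilde\Omega,\tilde\Theta$ hide factors polylogarithmic in $d$, $T$ and, when $\delta>0$, in $1/\delta$. Coordinate $j$ of a vector $w$ is $w[j]$. Throughout,
$$T\ge2,\qquad 0<\varepsilon\le1,\qquad 0\le\delta\le\tfrac1{25T}.$$
For a dimension $D$, let $\sigma_D=\sqrt D/\varepsilon$ if $\delta>0$ and $\sigma_D=D/\varepsilon$ if $\delta=0$. Thus $\sigma=\sigma_d$.

**Differential privacy.** A randomized map $M$ on sequences of records is $(\varepsilon,\delta)$-*private* if $\Pr[M(z)\in E]\le e^\varepsilon\Pr[M(z')\in E]+\delta$ for all events $E$ and all $z,z'$ that differ in one record. Privacy is *pure* if $\delta=0$ and *approximate* otherwise. It is preserved by post-processing.

**No-regret learning.** We use two facts about linear losses $p\mapsto\langle p,c_t\rangle$, $t=1,\dots,B$, on a compact convex set $\mathcal P\ni0$.

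Projected gradient descent sets $p_1=0$ and $p_{t+1}=\Pi_{\mathcal P}[p_t-\alpha c_t]$. For every $p\in\mathcal P$, it satisfies (Zinkevich, 2003)
$$\sum_t\langle p_t-p,c_t\rangle\le\frac{\|p\|_2^2}{2\alpha}+\frac\alpha2\sum_t\|c_t\|_2^2 .$$

The be-the-leader rule picks $p_t\in\arg\min_{p\in\mathcal P}\sum_{s\le t}\langle p,c_s\rangle$. For every $p\in\mathcal P$, it satisfies $\sum_t\langle p_t-p,c_t\rangle\le0$ (Kalai & Vempala, 2005).

## 3 Our Problem: Private Learning against Adaptive Adversaries

A problem is given by an action set $\mathcal X\subset\mathbb R^d$ and a norm $\|\cdot\|$.

- In the *experts problem*, $\mathcal X=\{e_1,\dots,e_d\}$ with $d\ge2$, and the norm is $\ell_\infty$.
- In the *linear problem*, $\mathcal X$ is the Euclidean unit ball, and the norm is $\ell_2$.

In round $t$, the learner plays $x_t\in\mathcal X$. It then observes a reward vector $g_t$ with $\|g_t\|\le1$ and earns $\langle g_t,x_t\rangle$. Its *regret* is
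$$\mathbb E\Big[\max_{x\in\mathcal X}\sum_{t=1}^T\langle g_t,x-x_t\rangle\Big].$$
In the *convex problem*, $\mathcal X$ is the unit ball and the learner observes a convex $1$-Lipschitz loss $\ell_t:\mathbb R^d\to\mathbb R$. Its regret is $\mathbb E[\max_{x\in\mathcal X}\sum_t(\ell_t(x_t)-\ell_t(x))]$. This contains the linear problem.

**Adversaries.** An adversary consists of data records $z_1,\dots,z_T$ and a *strategy*. An adaptive strategy computes the reward or loss of round $t$ from $z_t$ and $x_1,\dots,x_{t-1}$. A fully adaptive strategy may also use $x_t$.

**Private learners.** Following Asi et al. (2023), a learner is *private* if, for every strategy, the map $(z_1,\dots,z_T)\mapsto(x_1,\dots,x_T)$ is $(\varepsilon,\delta)$-private. Each of our lower bounds needs this only for the class of strategies that it concerns. Our algorithms satisfy it for all fully adaptive strategies.

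**Our goal.** We seek the *minimax regret*, which is the smallest worst-case regret of a private learner. It is at most $2T$. It is also $\gtrsim\sqrt T$ in all three problems, by the usual example of independent random signs.

## 4 Lower Bounds by Paying the Learner

We treat experts and the ball together. Choose a dimension $D$, a linear map $A:\mathbb R^D\to\mathbb R^d$ and a number $\rho\ge1$ as follows.

- For the linear problem, take $D\le d$, $Ay=(y,0,\dots,0)/(2\sqrt D)$, and $\rho=1$.
- For experts, take $D\le d/2$, $Ay=\frac12(y[1],-y[1],\dots,y[D],-y[D],0,\dots,0)$, and $\rho=\sqrt D$.

In both cases, $Ay$ is a valid reward vector for every $y\in[-2,2]^D$. Put $v(x)=2DA^\top x$, so that
$$\langle Ay,x\rangle=\frac{\langle y,v(x)\rangle}{2D}.$$
The image of $\operatorname{conv}\mathcal X$ under $v$ is the $\ell_2$ ball of radius $\sqrt D$ in the first case, and the $\ell_1$ ball of radius $D$ in the second. Hence the image contains $[-1,1]^D$, and $\|v(x)\|_2\le\rho\sqrt D$. We abbreviate $v_t=v(x_t)$.

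### 4.1 The single-block case

Consider a block of $B\le T$ rounds, a scale $a\in(0,1]$, and a hidden vector $\xi\in[-1,1]^D$. The rewards will be $A(z_t+p_t)$. Here the record $z_t$ has mean $a\xi$, and the *payment* $p_t$ lies in $\mathcal P=[-a,a]^D$.

Fix a reference point $w\in[-1,1]^D$. The adversary plays the zero-sum game in which the learner's payoff is $\langle a\xi+p,\,v-w\rangle$, its advantage over $w$. The payment $p=-a\xi$ makes this payoff zero for every action. Moreover, the gradient in $p$ is $v-w$, which does not involve $\xi$.

So the adversary chooses payments by online learning with the loss vectors $c_t=v_t-w$. An adaptive adversary runs projected gradient descent with step size $\alpha=a/(2\rho\sqrt B)$. A fully adaptive adversary runs be-the-leader.

**Lemma 4.1.** *For all actions of the learner and all $\xi\in[-1,1]^D$,*
$$\sum_{t=1}^B\langle a\xi+p_t,\,v_t-w\rangle\le R_0,$$
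*where $R_0=2\rho aD\sqrt B$ for the adaptive rule and $R_0=0$ for the fully adaptive rule.*

*Proof.* Apply the guarantees of Section 2 with $p=-a\xi$, using $\|p\|_2\le a\sqrt D$ and $\|c_t\|_2\le2\rho\sqrt D$. ∎

As in Zhang et al. (2025), the payments yield an estimate $M=-\frac1{aB}\sum_tp_t\in[-1,1]^D$ of $\xi$. We choose the records so that privacy makes this estimate poor. Define a distribution $\mathcal D_\xi$ on $[-1,1]^D$ with mean $a\xi$:

- If $\delta>0$, the coordinates are independent signs with means $a\xi[j]$.
- If $\delta=0$, the record is $\xi$ with probability $a$, and $0$ otherwise.

**Lemma 4.2.** *Let $\xi$ be uniform on $[-1,1]^D$ and, given $\xi$, let $z_1,\dots,z_B$ be independent draws from $\mathcal D_\xi$. If $aB\le\sigma_D/200$, then every $(\varepsilon,\delta)$-private map $M$ into $[-1,1]^D$ satisfies $\mathbb E\langle M(z_1,\dots,z_B),\xi\rangle\le D/10$.*

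For comparison, $\mathbb E\langle\xi,\xi\rangle=D/3$. The proof is in Appendix A.

### 4.2 The multi-block case

We now draw a new hidden vector for each block. After the block, the reference point takes a small step in the direction of that vector. The final reference point will serve as the comparator.

> **Algorithm 1: The paying adversary, with block length $B$**
>
> 1. Set $K=\lfloor T/B\rfloor$, $\ a=\min\{1,\sigma_D/(200B)\}$, $\ \tau=1/(2\sqrt K)$, and $w_1=0$.
> 2. Draw $\xi_1,\dots,\xi_K$ independently and uniformly from $[-1,1]^D$. For each round $t$ of block $b$, draw $z_t\sim\mathcal D_{\xi_b}$ independently.
> 3. For each block $b=1,\dots,K$:
>    - Restart the payment rule with reference point $w_b$, and give the rewards $g_t=A(z_t+p_t)$.
>    - Let $J_b$ be the diagonal $0/1$ matrix that keeps the coordinates $j$ with $|w_b[j]|\le\frac12$. Set $w_{b+1}=w_b+\tau J_b\xi_b$.
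> 4. Give zero rewards in any remaining rounds.

Since $\tau\le\frac12$, every $w_b$ lies in $[-1,1]^D$. Choose $x^*\in\operatorname{conv}\mathcal X$ with $v(x^*)=w_{K+1}$. This point depends only on $\xi_1,\dots,\xi_K$.

**Proposition 4.3.** *Let $1\le B\le T$. In the adaptive case, assume also that $B\ge72\rho\sqrt T$. Against Algorithm 1, every private learner satisfies*
$$\mathbb E\sum_{t=1}^T\langle g_t,x^*-x_t\rangle\ \gtrsim\ \min\{B,\sigma_D\}\sqrt{T/B}.$$

*Proof.* Let $R$ denote the left-hand side, and let $M_b=-\frac1{aB}\sum_{t\in\text{block }b}p_t$.

Consider a round $t$ of block $b$. Given $\xi_1,\dots,\xi_K$ and $x_1,\dots,x_t$, the record $z_t$ has mean $a\xi_b$. We may therefore replace $z_t$ by $a\xi_b$ inside the expectation. Splitting $w_{K+1}-v_t$ at $w_b$ and applying Lemma 4.1 gives
$$2DR=\sum_{b=1}^K\mathbb E\sum_{t\in\text{block }b}\langle a\xi_b+p_t,\,w_{K+1}-v_t\rangle\ \ge\ aB\sum_{b=1}^K\mathbb E\langle\xi_b-M_b,\,w_{K+1}-w_b\rangle-KR_0.\tag{1}$$
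For $c>b$, the vector $\xi_c$ has mean zero and is independent of $(J_c,\xi_b,M_b)$. Hence
$$\mathbb E\langle\xi_b-M_b,\,w_{K+1}-w_b\rangle=\tau\big(\mathbb E\langle\xi_b,J_b\xi_b\rangle-\mathbb E\langle J_bM_b,\xi_b\rangle\big).\tag{2}$$

We bound the two terms of (2) in turn. Each coordinate of $w_b$ is a martingale in $b$, and $\mathbb E\,w_b[j]^2\le K\tau^2/3=1/12$. By Chebyshev's inequality, $J_b$ keeps coordinate $j$ with probability at least $2/3$. As $J_b$ is independent of $\xi_b$, we get $\mathbb E\langle\xi_b,J_b\xi_b\rangle\ge2D/9$.

For the second term, condition on the hidden vectors and records of the blocks before $b$. These are independent of $\xi_b$ and of the records of block $b$. They determine $J_b$, and they determine the adversary's strategy through the end of block $b$, because *the payments in block $b$ do not use $\xi_b$*. The vector $J_bM_b$ is then a fixed function of the learner's actions through that block. It is therefore an $(\varepsilon,\delta)$-private function of the records of block $b$. Lemma 4.2 gives $\mathbb E\langle J_bM_b,\xi_b\rangle\le D/10$.

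So (2) is at least $\tau D/9$, and (1) becomes
$$R\ge\frac{aB\sqrt K}{36}-\frac{KR_0}{2D}.$$
The last term vanishes in the fully adaptive case. In the adaptive case it equals $aB\sqrt K\cdot\rho\sqrt{K/B}$, and $\rho\sqrt{K/B}\le\rho\sqrt T/B\le1/72$. In both cases $R\ge aB\sqrt K/72$. Finally, $aB\ge\min\{B,\sigma_D\}/200$ and $K\ge T/(2B)$. ∎

By averaging, some fixed choice of the hidden vectors and records achieves this bound. The bound therefore holds for a deterministic adversary, and even against a comparator named before play begins.

**Theorem 4.4.** *The minimax regret $R^*$ satisfies the following bounds.*

*(a) In the linear and convex problems with a fully adaptive adversary,*
$$R^*\gtrsim\min\{T,\sqrt{\sigma T}\}.$$

*(b) In the linear and convex problems with an adaptive adversary,*
$$R^*\gtrsim\sqrt T+\min\{T,\ \sqrt{\sigma T},\ \sigma T^{1/4}\}.$$

*(c) In the experts problem with an adaptive adversary, writing $\bar d=\min\{d,T\}$,*
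$$R^*\gtrsim\sqrt T+\min\big\{T,\ \sqrt{\sigma_{\bar d}T},\ \sigma_{\bar d}\,(T/\bar d)^{1/4}\big\}.$$

*Proof.* For (a), apply Proposition 4.3 with $D=d$ and $B=\min\{T,\lceil\sigma\rceil\}$, noting that $\sigma\ge1$.

For (b) and (c), the bound $R^*\gtrsim\sqrt T$ accounts for the first term, and it covers the case $T<72^2$. So let $T\ge72^2$. Take $D=d$ in (b). In (c), take $D=\min\{\lfloor d/2\rfloor,\lfloor T/72^2\rfloor\}$, which is within a constant factor of $\bar d$.

In both cases $B_0=\lceil72\rho\sqrt T\rceil$ is at most $T$. Use $B=\min\{T,\max\{B_0,\lceil\sigma_D\rceil\}\}$. If $\sigma_D\ge T$, Proposition 4.3 gives $R^*\gtrsim T$. Otherwise it gives
$$R^*\gtrsim\sigma_D\sqrt{T/B}\gtrsim\min\big\{\sqrt{\sigma_DT},\ \sigma_DT^{1/4}/\sqrt\rho\big\}.$$
Substituting $\rho=1$ in (b) and $\rho=\sqrt D$ in (c) finishes the proof. ∎

## 5 Matching Algorithms by Doubling the Learning Rate

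### 5.1 Exponential weights on noisy sums

For experts, let $\mu$ be uniform on $\mathcal X$ and let $\gamma=1$. For the ball, let $\mu$ be the probability measure on $\mathcal X$ with density proportional to $e^{-d\|x\|_2^2/2}$, and let $\gamma=d$. Define
$$\Psi(\theta)=\frac1\gamma\ln\int e^{\gamma\langle\theta,x\rangle}\,d\mu(x),\qquad f_\theta(x)=e^{\gamma(\langle\theta,x\rangle-\Psi(\theta))}.$$
The distribution with density $f_\theta$ relative to $\mu$ has mean $\nabla\Psi(\theta)$. Also, $\Psi(0)=0$ and $\Psi$ is $1$-Lipschitz. Put $\Lambda=\ln(edT)$.

**Lemma 5.1.** *For all $\theta$ and $h$, we have $0\le h^\top\nabla^2\Psi(\theta)h\le\|h\|^2$. In particular, $\Psi$ is convex and*
$$\Psi(\theta+h)\le\Psi(\theta)+\langle\nabla\Psi(\theta),h\rangle+\tfrac12\|h\|^2.\tag{3}$$
*If $\|S\|\le T$ and $\eta>0$, then $\Psi(\eta S)/\eta\ge\max_{x\in\mathcal X}\langle S,x\rangle-\Lambda/\eta-2$.*

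The proof is in Appendix B.1.

We estimate the sums $S_n=\sum_{t\le n}g_t$ by tree aggregation. Let $H=1+\lfloor\log_2T\rfloor$. Each round lies in at most $H$ dyadic subintervals of $\{1,\dots,T\}$. The binary expansion of $n$ partitions $\{1,\dots,n\}$ into at most $H$ such intervals. Give every dyadic interval $I$ an independent noise vector $\zeta_I$. Let $Z_n$ be the sum of the noise vectors over the partition of $\{1,\dots,n\}$, with $Z_0=0$, and put $\hat S_n=S_n+Z_n$.

The noise is chosen as follows. In each case we also fix a number $\nu\ge1$ with $\mathbb E\|Z_n\|^2\le\nu^2$ for all $n$, and a budget $\kappa$ for later use.

- **Approximate privacy.** Put $\chi=\varepsilon^2/(16\ln(1/\delta))$. Let $G$ be the Euclidean diameter of the set of reward vectors, which is $2\sqrt d$ for experts and $2$ for the ball. Take $\zeta_I\sim N(0,(HG^2/\chi)\,\mathrm{Id})$. Each coordinate of $Z_n$ is Gaussian with variance at most $H^2G^2/\chi$, so we can take $\nu^2\lesssim H^2d\ln(2d)/\chi$. Set $\kappa=\chi/8$.
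- **Pure privacy.** Put $\varepsilon_0=\varepsilon/4$. Give $\zeta_I$ the density proportional to $\exp(-\varepsilon_0\|\zeta\|/(2H))$. Its norm has a Gamma distribution with shape $d$ and scale $8H/\varepsilon$, so we can take $\nu=12H^2d/\varepsilon$. Set $\kappa=\min\{\varepsilon_0/(3\nu),\ \varepsilon_0^2/(8\ln(3T))\}$.

In both cases,
$$\nu=\tilde O(\sigma),\qquad\kappa=\tilde\Omega(d/\sigma^2).\tag{4}$$

The next statement is the DP-FTRL argument of Kairouz et al. (2021). We include it to cover experts and pure privacy.

**Proposition 5.2.** *Regret $\tilde O(\sqrt{\sigma T})$ is privately achievable in the convex problem against a fully adaptive adversary, and in the experts problem against an adaptive adversary.*

*Proof.* In the convex problem, play $x_t=\nabla\Psi(\eta\hat S_{t-1})$ and let $-g_t$ be a subgradient of $\ell_t$ at $x_t$. By convexity, it suffices to bound the regret for the rewards $g_t$. For experts, sample $x_t$ from $f_{\eta\hat S_{t-1}}$. In both cases, the expected reward in round $t$ is $\mathbb E\langle g_t,\nabla\Psi(\eta\hat S_{t-1})\rangle$. Privacy is checked in Appendix B.2.

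Summing (3) gives $\sum_t\langle g_t,\nabla\Psi(\eta S_{t-1})\rangle\ge\Psi(\eta S_T)/\eta-\eta T/2$. By the Hessian bound and Cauchy–Schwarz, replacing $S_{t-1}$ with $\hat S_{t-1}$ changes term $t$ by at most $\eta\|Z_{t-1}\|$. The regret is thus at most $\Lambda/\eta+2+\eta T(\nu+\frac12)$. Take $\eta=(\nu T)^{-1/2}$. ∎

### 5.2 Cancelling the noise to first order

The proof above loses $\eta\|Z\|$ in every round. The next algorithm loses only $\frac\eta2\|Z\|^2$ in every *block*. It uses the rewards of the current block exactly, and relies on the randomness of its actions to keep them private.

> **Algorithm 2: Private exponential weights with a doubled rate inside blocks**
>
> Given $\eta>0$, split the rounds into blocks of length $L=1+\lfloor\kappa/(2\gamma\eta^2)\rfloor$. The last block may be shorter. For a block that starts after round $n$:
>
> 1. Set $W_j=0$ for all $j\ge0$. If $\delta=0$, then with probability $1/T$ replace $(W_j)$ by a fresh independent copy of the noise sequence $(Z_j)$, and call the block a *fallback block*.
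> 2. In each round $t$ of the block, sample $x_t$ from $f_{\theta_t}$, where
> $$\theta_t=\eta\hat S_n+2\eta\,\big(S_{t-1}-S_n+W_{t-1-n}\big).$$

**Lemma 5.3.** *Against every adaptive adversary, Algorithm 2 has regret at most*
$$\frac\Lambda\eta+\eta T+\frac{\eta\nu^2}2\Big\lfloor\frac{T-1}L\Big\rfloor+4.$$

*Proof.* The adversary does not see $x_t$ before choosing $g_t$, so $\mathbb E\langle g_t,x_t\rangle=\mathbb E\langle g_t,\nabla\Psi(\theta_t)\rangle$. We bound the sum of the latter inner products along every path.

Consider a block of length $m$ that starts after round $n$ and is not a fallback block. Write $S=S_n$, $Z=Z_n$ and $\Delta=S_{n+m}-S_n$. Summing (3) with $h=2\eta g_t$ over the block gives
$$\sum_t\langle g_t,\nabla\Psi(\theta_t)\rangle\ge\frac{\Psi(\eta(S+Z+2\Delta))-\Psi(\eta(S+Z))}{2\eta}-\eta m.$$
The point $S+\Delta$ is the midpoint of $S+Z+2\Delta$ and $S-Z$. By convexity,
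$$\Psi(\eta(S+Z+2\Delta))\ge2\Psi(\eta(S+\Delta))-\Psi(\eta(S-Z)).$$
Now apply (3) at $\eta S$ with $h=\eta Z$ and with $h=-\eta Z$. The linear terms cancel:
$$\Psi(\eta(S+Z))+\Psi(\eta(S-Z))\le2\Psi(\eta S)+\eta^2\|Z\|^2.$$
The last three displays together give
$$\sum_t\langle g_t,\nabla\Psi(\theta_t)\rangle\ge\frac{\Psi(\eta S_{n+m})-\Psi(\eta S_n)}\eta-\eta m-\frac\eta2\|Z_n\|^2.\tag{5}$$

In a fallback block, the left side of (5) is at least $-m$ and the fraction is at most $m$. So (5) holds there with an extra loss of $2m$. The expected total length of the fallback blocks is at most $1$.

Sum over the blocks, use $Z_0=0$, and apply the last part of Lemma 5.1. ∎

**Lemma 5.4.** *Algorithm 2 is $(\varepsilon,\delta)$-private for every $\eta>0$.*

The proof is in Appendix B.2. Once the noisy interval sums are published, a record affects at most $L-1$ further actions, and the choice of $L$ keeps their total privacy loss small with high probability. For pure privacy we must also handle the rare action sequences with large loss. We show that the fallback explains every such sequence overwhelmingly better than the exact sampler does.

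**Theorem 5.5.** *Up to polylogarithmic factors, private learners attain the bound of Theorem 4.4(a) in the convex problem, the bound of (b) in the linear problem, and the bound of (c) in the experts problem.*

*Proof.* A constant action has regret at most $2T$, and Proposition 5.2 gives $\tilde O(\sqrt{\sigma T})$. This proves (a) and covers the first two entries of each minimum when $d\le T$ or $\mathcal X$ is the ball.

Since $L\ge\kappa/(2\gamma\eta^2)$, the third term in Lemma 5.3 is at most $T\gamma\nu^2\eta^3/\kappa$. Choose
$$1/\eta=\sqrt T+(T\gamma\nu^2/\kappa)^{1/4}.$$
By (4), the regret of Algorithm 2 is then $\tilde O\big(\sqrt T+\sigma(T\gamma/d)^{1/4}\big)$. With $\gamma=d$ this proves (b). With $\gamma=1$ it proves (c) for $d\le T$.

For $d>T$, the bound in (c) has order $T$ if $\delta=0$, and order $\min\{T,\sqrt T/\varepsilon\}$ if $\delta>0$. In the latter case, take $\eta=\sqrt{\kappa/(2T)}$. Then $L>T$, the third term in Lemma 5.3 vanishes, and the regret is $\tilde O(\sqrt T/\varepsilon)$. ∎

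## 6 Conclusions and Future Directions

Payments let an observer estimate the rewards of a no-regret learner, while privacy limits how well anyone can estimate them. This tension determines the minimax private regret, up to logarithmic factors, for experts and linear losses against adaptive adversaries and for convex losses against fully adaptive ones. Several questions remain.

- For *nonlinear* convex losses and an adversary who does not see the current action, our bounds match when $T\le\sigma^2$. For larger $T$, they leave a gap between $\sqrt T+\sigma T^{1/4}$ and $\sqrt{\sigma T}$. Algorithm 2 needs noisy actions, which nonlinear losses can penalize.
- The exact logarithmic factors are unknown.
- Our lower bounds also apply under bandit feedback, but we do not know whether they are tight there.

## A Details omitted from Section 4

### A.1 Proof of Lemma 4.2

**Approximate privacy.** For $U$ uniform on $[-1,1]$ and a polynomial $\phi$, integration by parts gives
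$$\mathbb E[U\phi(U)]=\mathbb E\Big[\frac{1-U^2}2\,\phi'(U)\Big].$$
Given $\xi$, the records have probability $\prod_{t,j}\frac12(1+a\xi[j]z_t[j])$. So $\mathbb E[M[j]\mid\xi]$ is a polynomial in $\xi$. Applying the identity in the variable $\xi[j]$ and summing over $j$ gives
$$\mathbb E\langle M,\xi\rangle=a\sum_{t=1}^B\mathbb E\langle M,q_t\rangle,\qquad q_t[j]=\frac{(1-\xi[j]^2)\,z_t[j]}{2(1+a\xi[j]z_t[j])}.$$
Given $\xi$, the coordinates of $q_t$ are independent and have mean zero. They satisfy $|q_t[j]|\le1$ and
$$\mathbb E\big[q_t[j]^2\mid\xi\big]=\frac{(1-\xi[j]^2)^2}{4(1-a^2\xi[j]^2)}\le\frac14.$$

Fix $t$. Let $M'$ be the output when $z_t$ is replaced by an independent draw from $\mathcal D_\xi$. Put $X=\langle M,q_t\rangle$ and $X'=\langle M',q_t\rangle$. Both lie in $[-D,D]$. Given $\xi$, the vectors $M'$ and $q_t$ are independent, so $\mathbb EX'=0$ and $\mathbb E|X'|\le\sqrt D/2$.

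Condition on $\xi$ and on both datasets, integrate the privacy inequality over level sets, and then average. For the positive and negative parts this gives
$$\mathbb EX_+\le e^\varepsilon\,\mathbb EX'_++\delta D,\qquad\mathbb EX_-\ge e^{-\varepsilon}\,\mathbb EX'_--\delta D.$$
Since $\mathbb EX'_+=\mathbb EX'_-=\frac12\mathbb E|X'|$, we obtain
$$\mathbb EX\le\sinh(\varepsilon)\,\mathbb E|X'|+2\delta D\le\varepsilon\sqrt D+2\delta D.$$
Finally, $aB\le\sqrt D/(200\varepsilon)$ and $aB\delta\le T\delta\le1/25$. Hence $\mathbb E\langle M,\xi\rangle\le D/200+2D/25<D/10$.

**Pure privacy.** Let $M_0=M(0,\dots,0)$, drawn independently of $\xi$. If $z$ has $k$ nonzero records, applying the privacy inequality $k$ times gives $\mathrm{KL}(M(z)\,\|\,M_0)\le\varepsilon k$. By convexity of the divergence,
$$\mathrm{KL}\big((\xi,M)\,\|\,(\xi,M_0)\big)\le\varepsilon aB\le D/200.$$
The Donsker–Varadhan inequality and Hoeffding's lemma now give, for $\lambda>0$,
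$$\lambda\,\mathbb E\langle M,\xi\rangle\le\frac D{200}+\ln\mathbb E\,e^{\lambda\langle M_0,\xi\rangle}\le\frac D{200}+\frac{\lambda^2D}2.$$
Taking $\lambda=1/10$ proves the claim. ∎

## B Details omitted from Section 5

### B.1 Proof of Lemma 5.1

We have $h^\top\nabla^2\Psi(\theta)h=\gamma\operatorname{Var}_{x\sim f_\theta}\langle h,x\rangle$. For experts, this is at most $\|h\|_\infty^2$.

For the ball we use the Brascamp–Lieb inequality (1976) in the following form. If $x$ has density proportional to $e^{-V}$ on a convex set, and $\nabla^2V\succeq d\cdot\mathrm{Id}$, then $\operatorname{Var}\langle h,x\rangle\le\|h\|_2^2/d$. It applies with $V(x)=d\|x\|_2^2/2-d\langle\theta,x\rangle$, which proves the Hessian bound.

For the last claim, let $\bar x$ maximize $\langle S,x\rangle$ over $\mathcal X$. For experts, $\mu(\{\bar x\})=1/d$, so $\Psi(\eta S)\ge\eta\langle S,\bar x\rangle-\ln d$.

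For the ball, the set $(1-\frac1T)\bar x+\frac1T\mathcal X$ lies in $\mathcal X$ and has $\mu$-measure at least $T^{-d}e^{-d/2}$. On this set, $\langle S,x\rangle\ge\langle S,\bar x\rangle-2$. Hence $\Psi(\eta S)\ge\eta(\langle S,\bar x\rangle-2)-\ln T-\frac12$. ∎

### B.2 Proof of Lemma 5.4 and of privacy in Proposition 5.2

Fix a fully adaptive strategy and two data sequences that differ only in round $s$. We prove privacy of a larger *transcript*. It contains the actions, together with each noisy sum $\sum_{t\in I}g_t+\zeta_I$, revealed when the dyadic interval $I$ ends. Every $\hat S_n$ is a function of this transcript.

Along any fixed transcript, the two executions have the same reward vectors except in round $s$. There they differ by a vector $u$ with $\|u\|\le2$, which is determined by the transcript through $x_s$. So only two groups of factors in the likelihood of the transcript can differ:

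1. those of the at most $H$ noisy sums whose intervals contain $s$;
2. in Algorithm 2, that of the actions in the block containing $s$.

In Proposition 5.2, the actions depend on the data only through the noisy sums. Its privacy therefore follows from the treatment of the first group below.

**Approximate privacy.** The log-likelihood ratio $\mathcal L$ of the transcript is a sum of increments, one for each revealed item. Fix $\lambda>0$. We bound the moment generating function of each increment, under the first execution and conditionally on the past.

For an affected noisy sum, the Gaussian formula gives
$$\exp\Big(\lambda(\lambda+1)\frac{\chi\|u\|_2^2}{2HG^2}\Big)\le\exp\Big(\lambda(\lambda+1)\frac\chi{2H}\Big).$$
At most $L-1$ actions are affected. For each of them, the two parameters are $\theta$ and $\theta+h$ with $\|h\|\le4\eta$. By (3),
$$\ln\mathbb E_{x\sim f_\theta}\Big(\frac{f_\theta(x)}{f_{\theta+h}(x)}\Big)^{\lambda}=\gamma\big[\Psi(\theta-\lambda h)+\lambda\Psi(\theta+h)-(1+\lambda)\Psi(\theta)\big]\le\lambda(\lambda+1)\cdot8\gamma\eta^2.$$
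Since $8\gamma\eta^2(L-1)\le4\kappa=\chi/2$, we obtain $\mathbb E\,e^{\lambda\mathcal L}\le e^{\lambda(\lambda+1)\chi}$.

Take $\lambda=2\ln(1/\delta)/\varepsilon\ge1$. Then $(\lambda+1)\chi\le\varepsilon/4$, and Markov's inequality gives $\Pr[\mathcal L>\varepsilon]\le e^{-3\lambda\varepsilon/4}\le\delta$. This implies $(\varepsilon,\delta)$-privacy.

**Pure privacy.** The first group changes the likelihood by a factor of at most $e^{\varepsilon_0}$. It remains to show that the second group changes it by a factor of at most $e^{3\varepsilon_0}$.

Fix the transcript. Let the block containing $s$ start after round $n$ and have length $m\le L$. For $y=(y_1,\dots,y_{m-1})\in(\mathbb R^d)^{m-1}$, with the convention $y_0=0$, define
$$F(y)=\prod_{j=0}^{m-1}f_{\eta\hat S_n+2\eta y_j}(x_{n+j+1}),\qquad Q(y)=\mathbb E\,F(y+W),\qquad N=\Big(1-\frac1T\Big)F+\frac1TQ.$$
Here $W$ is the noise of a fallback block. The factor in question is $N(y)$ at $y_j=S_{n+j}-S_n$. In the other execution it is $N(y+h)$, where $h_j=u$ if $j\ge s-n$ and $h_j=0$ otherwise.

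We need three inequalities, valid for all $y$ and all real $k$. For any increment $y'$, (3) gives
$$\ln F(y+y')\ge\ln F(y)+\langle\nabla\ln F(y),y'\rangle-2\gamma\eta^2\sum_j\|y'_j\|^2.$$
Recall that $2\gamma\eta^2(m-1)\le\kappa$, and write $\beta(y)=\langle\nabla\ln F(y),h\rangle$. Taking $y'=kh$ gives
$$F(y+kh)\ge e^{k\beta(y)-4\kappa k^2}F(y).\tag{6}$$
Taking $y'=W$, which has mean zero, and using Jensen's inequality gives
$$Q(y)\ge e^{-\kappa\nu^2}F(y).\tag{7}$$
Adding $ku$ to each of the at most $H$ noise vectors of $W$ whose intervals contain $s-n$ turns $W$ into $W+kh$. This shift changes their joint density by a factor of at most $e^{|k|\varepsilon_0}$. So
$$Q(y+kh)\le e^{|k|\varepsilon_0}Q(y).\tag{8}$$
By (8), $Q$ is either infinite everywhere or finite everywhere on a line in direction $h$. In the first case there is nothing to prove, so assume the second.

We claim that, at every point $y$ of the line,
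$$|\beta(y)|\,F(y)\le3\varepsilon_0F(y)+\frac{\varepsilon_0}TQ(y).\tag{9}$$
Write $|\beta(y)|=r\varepsilon_0$. The claim is immediate if $r\le3$, so let $r>3$. Put $\Gamma=\varepsilon_0^2/(4\kappa)$. The definition of $\kappa$ ensures that $\Gamma\ge2\kappa\nu^2$ and $\Gamma\ge2\ln(3T)$.

Choose $k$ with the sign of $\beta(y)$ and with $|k|=\varepsilon_0/(4\kappa)$. Then $|k|\varepsilon_0=4\kappa k^2=\Gamma$. Apply (8), then (7) at $y+kh$, and then (6):
$$\ln\frac{Q(y)}{F(y)}\ge(r-2)\Gamma-\kappa\nu^2\ge\frac\Gamma2+(r-3)\Gamma\ge\ln(3T)+(r-3)\ge\ln(rT).$$
Thus $r\varepsilon_0F(y)\le\varepsilon_0Q(y)/T$, which proves (9).

Finally, differentiate along the line. The derivative of $F$ is $\beta F$. By (8), $Q$ is locally Lipschitz, and its derivative is at most $\varepsilon_0Q$ in absolute value almost everywhere. By (9),
$$|N'|\le3\varepsilon_0\Big(1-\frac1T\Big)F+\frac{2\varepsilon_0}TQ\le3\varepsilon_0N.$$
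Integrating gives $|\ln N(y+h)-\ln N(y)|\le3\varepsilon_0$. The total privacy loss is therefore at most $4\varepsilon_0=\varepsilon$. ∎
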